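# Schur positivity for Ehrhart polynomials of matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positroids are Ehrhart positive, but realizable matroids in general are not. We prove a positivity theorem that holds for every realizable matroid: in rank $r$, the Ehrhart polynomial of the base polytope is a nonnegative integer combination of specialized Schur functions $s_\lambda(1^t)$ with at most $r$ rows. Consequently it has positive coefficients after the shift $t\mapsto t+r-1$, whatever the size $n$ of the ground set, and its negative coefficients are confined to degrees $O(r^4\log n)$. We also show that the $h^*$-vector of a half-open base polytope counts singular matrix polynomials according to the degree of their kernels.

## 1. Introduction

Let $P$ be a polytope with vertices in $\mathbb Z^n$. By Ehrhart's theorem, $\operatorname{ehr}_P(t)=|tP\cap\mathbb Z^n|$ is a polynomial in $t$ of degree $\dim P$. The polytope is *Ehrhart positive* if all its coefficients are positive. Its *$h^*$-polynomial* is $(1-z)^{\dim P+1}\sum_{t\ge0}\operatorname{ehr}_P(t)z^t$.

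Let $M$ be a matroid of rank $r$ on $[n]$, with rank function $\operatorname{rk}$. We assume $1\le r\le n-1$ throughout. Its *base polytope* is
$$P(M)=\operatorname{conv}\{\mathbf 1_B: B\text{ a basis}\}=\{y\in\mathbb R^n: y([n])=r,\ y(A)\le \operatorname{rk}(A)\text{ for all }A\},$$
where $y(A)=\sum_{i\in A}y_i$. We write $\operatorname{ehr}_M$ for its Ehrhart polynomial. The matroid is *realizable* if it is the column matroid of an $r\times n$ matrix over some field.

The subject has been guided by the following conjecture.

**Conjecture 1.1** (De Loera–Haws–Köppe [7]). *For every matroid $M$: (A) the $h^*$-polynomial of $P(M)$ is unimodal; (B) $P(M)$ is Ehrhart positive.*

Ferroni [11] disproved (B). Ferroni, Jochemko and Schröter [12] conjectured that it holds for positroids. This was proved for lattice path matroids by Ferroni, Morales and Panova [13], for paving positroids by Liu and Zhang [19], and in full by Li and Shao [18]. Li and Shao also found a transversal matroid with a negative Ehrhart coefficient [17, Proposition 7.1]. Transversal matroids are realizable, so (B) fails even for realizable matroids.

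We ask what remains true for that whole class. For a partition $\lambda$, let $s_\lambda(1^t)$ be the Schur function evaluated at $t$ ones. The hook-content formula [23, Corollary 7.21.4] reads
$$s_\lambda(1^t)=\prod_{(i,j)\in\lambda}\frac{t+j-i}{\operatorname{hook}(i,j)}.\tag{1.1}$$
Our main result is the following.

**Theorem 1.2.** *For every matroid $M$ of rank $r$ on $[n]$, the integers $d_\lambda(M)$ defined in (2.2) satisfy*
$$\operatorname{ehr}_M(t)=\sum_\lambda d_\lambda(M)\,s_\lambda(1^t),$$
*where $\lambda$ runs over partitions with at most $r$ rows and at most $n-1$ cells. If $M$ is realizable over some field, then every $d_\lambda(M)$ is nonnegative.*

The bound on the number of rows limits how badly (B) can fail. Write $H_n=1+\frac12+\dots+\frac1n$.

**Theorem 1.3.** *Let $M$ be realizable, and put $\rho=\min(r,n-r)$ and $D=\dim P(M)$.*

*(i) The coefficients of $t^0,\dots,t^D$ in $\operatorname{ehr}_M(t+\rho-1)$ are positive. In particular, every real root of $\operatorname{ehr}_M$ is smaller than $\rho-1$.*

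*(ii) The coefficient of $t^k$ in $\operatorname{ehr}_M(t)$ is positive whenever*
$$\binom{\rho+1}{2}+\rho\binom{\rho+1}{3}H_n\le k\le D.$$

Positivity after a shift is the *Taylor positivity* studied by Liu and Zhang [20]. For a general lattice polytope, the nonnegativity of $h^*$ gives it at the shift $\deg h^*-1$. For uniform matroids of fixed rank $r\ge2$ that bound grows linearly in $n$, whereas the shift in (i) does not depend on $n$.

The terms of top degree in Theorem 1.2 have their own meaning. For connected $M$, define the *half-open base polytope*
$$P^\circ(M)=\{y\in P(M): y(A)<\operatorname{rk}(A)\text{ for all }\varnothing\ne A\subseteq[n-1]\}.$$
Put $\operatorname{ehr}^\circ_M(t)=|tP^\circ(M)\cap\mathbb Z^n|$ for $t\ge1$, and define its $h^*$-vector $(h^\circ_k)$ by
$$\sum_{t\ge1}\operatorname{ehr}^\circ_M(t)z^{t-1}=\frac{\sum_k h_k^\circ z^k}{(1-z)^{n}}.$$

Suppose $r\ge2$ and $M$ is realized by a complex $r\times n$ matrix $V$. Choose integers $\delta_1,\dots,\delta_r\ge0$ with sum $n-2$, any two differing by at most one. Let $B(p)$ be an $r\times n$ matrix whose $i$th row consists of polynomials in $p$ of degree at most $\delta_i$. For $x$ in the torus $T=(\mathbb C^*)^n/\mathbb C^*$, put
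$$A_x(p)=B(p)\operatorname{diag}(x)V^{\mathsf T}.$$
Call $x$ *singular* if $\det A_x(p)$ vanishes identically in $p$. This imposes $n-1$ equations on $T$. The *sector* of a singular point is the least degree of a nonzero polynomial vector $\varphi(p)$ with $A_x(p)\varphi(p)=0$.

**Theorem 1.4.** *For general $B$, exactly $h^\circ_k$ singular points lie in sector $k$. Moreover,*
$$h_k^\circ=\sum_{|\lambda|=n-1}d_\lambda(M)\cdot\#\{\text{standard Young tableaux of shape }\lambda\text{ with }k\text{ descents}\}.$$

These results fall short of settling Conjecture 1.1(A). We also do not prove positivity for non-realizable matroids, and we do not claim that the bounds in Theorem 1.3 are optimal.

The starting point is the Hirzebruch–Riemann–Roch type formula of Berget, Eur, Spink and Tseng [2, Theorem D]. The substitution in Section 2 is a form of their exceptional isomorphism, and we reprove the case we need. Earlier lattice-point formulas of this kind use sums of line bundles: see Postnikov [21] and Larson, Li, Payne and Proudfoot [16]. Here we keep the rank-$r$ tautological bundle whole and apply Cauchy's identity.

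For $|\lambda|=n-1$, the numbers $d_\lambda(M)$ are the Schubert coefficients of $M$. They were computed for uniform matroids by Klyachko [15] and are conjectured to be nonnegative for all matroids [3]. The decomposition of singular matrix polynomials by kernel degree goes back to Waterhouse [24]; see also [9]. Theorem 1.4 is modelled on the Eulerian count of sectors of the scattering equations [5, 22].

The paper is organized as follows. Section 2 proves the expansion for every matroid and introduces a running example. Section 3 identifies its coefficients with intersection numbers. Section 4 counts singular matrix polynomials. Section 5 proves the three theorems.

## 2. The Schur expansion

For $w\in S_n$, the *greedy basis* $B(w)$ consists of those $w(i)$ for which
$$\operatorname{rk}\{w(1),\dots,w(i)\}>\operatorname{rk}\{w(1),\dots,w(i-1)\}.$$
Let $u_1,\dots,u_n$ be variables, and write $u_{B}=(u_b)_{b\in B}$. For a polynomial $f(y_1,\dots,y_r;a)$ symmetric in the $y_i$, set
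$$I(f)=\sum_{w\in S_n}\frac{f(u_{B(w)};u_{w(1)})}{\prod_{i=1}^{n-1}(u_{w(i)}-u_{w(i+1)})}.\tag{2.1}$$

**Lemma 2.1.** *If $f$ is homogeneous with integer coefficients, then $I(f)$ is a homogeneous integer polynomial of degree $\deg f-(n-1)$. In particular, it vanishes when $\deg f<n-1$.*

*Proof.* The only possible poles are simple poles along the hyperplanes $u_i=u_j$. Such a pole comes from permutations in which $i$ and $j$ are adjacent. Pair these permutations by interchanging $i$ and $j$.

Within a pair, the greedy bases agree or differ by exchanging $i$ and $j$, and the same holds for the first entries. The two numerators therefore agree on $u_i=u_j$. The factor $u_i-u_j$ changes sign, while the remaining factors of the denominator agree on that hyperplane. So the residues cancel.

Thus $I(f)\prod_{i<j}(u_i-u_j)$ is an integer polynomial divisible by each $u_i-u_j$. The quotient is an integer polynomial of the stated degree. ∎

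For a partition $\lambda$ with at most $r$ rows and $|\lambda|\le n-1$, define the integer
$$d_\lambda(M)=I\bigl(s_\lambda(y_1,\dots,y_r)\,a^{\,n-1-|\lambda|}\bigr).\tag{2.2}$$

**Proposition 2.2.** *For every matroid $M$,*
$$\operatorname{ehr}_M(t)=\sum_{|\lambda|\le n-1}d_\lambda(M)s_\lambda(1^t).$$
*If $M$ is connected, then also*
$$\operatorname{ehr}^\circ_M(t)=\sum_{|\lambda|=n-1}d_\lambda(M)s_\lambda(1^t).$$

*Proof.* Fix an integer $t\ge1$. Let $C_w$ be the cone generated by the vectors $e_{w(i+1)}-e_{w(i)}$. It is cut out by $y([n])=0$ and the inequalities $y(\{w(1),\dots,w(i)\})\le0$.

The braid fan refines the normal fan of $P(M)$, and the chamber of $w$ selects the vertex $\mathbf 1_{B(w)}$. By Brion's theorem [4, 1], the indicator function of $tP(M)$ is the sum of those of the cones $t\mathbf 1_{B(w)}+C_w$, modulo indicator functions of rational polyhedra containing lines. Passing to lattice-point generating functions gives
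$$\sum_{m\in tP(M)\cap\mathbb Z^n}x^m=\sum_{w\in S_n}\frac{\prod_{b\in B(w)}x_b^{\,t}}{\prod_{i=1}^{n-1}(1-x_{w(i+1)}/x_{w(i)})}.\tag{2.3}$$

Substitute $x_i=1/(1-u_i)$. Then $1-x_j/x_i=(u_i-u_j)/(1-u_j)$, and the right side of (2.3) becomes
$$\prod_{i=1}^n(1-u_i)\cdot\sum_{w\in S_n}\frac{(1-u_{w(1)})^{-1}\prod_{b\in B(w)}(1-u_b)^{-t}}{\prod_{i=1}^{n-1}(u_{w(i)}-u_{w(i+1)})}.$$
The left side is a power series in $u$ with constant term $\operatorname{ehr}_M(t)$. By Lemma 2.1, the constant term on the right is $I(f)$, where $f$ is the part of degree $n-1$ of $(1-a)^{-1}\prod_{j=1}^r(1-y_j)^{-t}$. Cauchy's identity
$$\prod_{j=1}^r(1-y_j)^{-t}=\sum_\lambda s_\lambda(1^t)s_\lambda(y_1,\dots,y_r)\tag{2.4}$$
now gives the first formula.

For the second, translate the identity of indicator functions by $-\varepsilon v$, where $v=(1,\dots,1,1-n)$ and $\varepsilon>0$ is small and rational. For a proper nonempty set $A$, we have $v(A)>0$ if $n\notin A$ and $v(A)<0$ otherwise. So the lattice points of $tP(M)-\varepsilon v$ are those of $tP^\circ(M)$.

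If $n=w(m)$, the translation makes the first $m-1$ inequalities of $C_w$ strict. This shifts the lattice points of the cone by
$$\sum_{i<m}(e_{w(i+1)}-e_{w(i)})=e_n-e_{w(1)}.$$
Each term of (2.3) is therefore multiplied by $x_n/x_{w(1)}=(1-u_{w(1)})/(1-u_n)$. The factor $(1-a)^{-1}$ disappears, and only partitions of size $n-1$ remain. ∎

**Example 2.3.** For the uniform matroid $U_{2,4}$ we have $B(w)=\{w(1),w(2)\}$. Summing over $w(3),w(4)$, then over $w(2)$, and then over $w(1)$ shows that the monomials
$$u_{w(1)}^3,\qquad u_{w(1)}^2u_{w(2)},\qquad u_{w(1)}u_{w(2)}^2,\qquad u_{w(2)}^3$$
contribute $1,1,1,-3$ to (2.1). Hence
$$d_\varnothing=1,\quad d_{1}=2,\quad d_{2}=3,\quad d_{11}=1,\quad d_{21}=2,\quad d_3=0.$$
Proposition 2.2 gives
$$\operatorname{ehr}_M(t)=1+2t+3\binom{t+1}2+\binom t2+\frac{2(t^3-t)}3=1+\frac73t+2t^2+\frac23t^3,$$
the Ehrhart polynomial of the octahedron.

## 3. The geometry of realizable matroids

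Let $V$ be an $r\times n$ matrix realizing $M$ over a field $K$, which we may assume algebraically closed. Let $X$ be the toric variety of the braid fan. It is smooth and projective of dimension $n-1$, with dense torus $(K^*)^n/K^*$.

Send a point $x$ of the torus to the column space of $\operatorname{diag}(x)V^{\mathsf T}$. The nonzero Plücker coordinates of this space are constant multiples of the monomials $\prod_{b\in B}x_b$, where $B$ runs over the bases of $M$. Since the braid fan refines the normal fan of $P(M)$, this map extends to a morphism $X\to\operatorname{Gr}(r,n)$. Similarly, $x\mapsto[x]$ extends to a morphism $X\to\mathbb P^{n-1}$.

Let $\mathcal S\subseteq\mathcal O_X^n$ be the pullback of the tautological subbundle. Let $\alpha$ be the pullback of the hyperplane class of $\mathbb P^{n-1}$. For a vector bundle $\mathcal E$, we write $s_\lambda(\mathcal E)$ for the Schur polynomial in its Chern roots.

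**Proposition 3.1.** *If $M$ is realizable, then*
$$d_\lambda(M)=\int_X s_\lambda(\mathcal S^\vee)\,\alpha^{\,n-1-|\lambda|}\ \ge\ 0.$$

*Proof.* The torus $(K^*)^n$ acts on $X$, and both morphisms are equivariant. Let $u_i$ be the equivariant first Chern class of the character $x_i^{-1}$.

The fixed points $p_w$ are indexed by $w\in S_n$, and the ratios $x_{w(i+1)}/x_{w(i)}$ are local coordinates at $p_w$. The tangent space at $p_w$ therefore has Chern roots $u_{w(i)}-u_{w(i+1)}$. The point $p_w$ maps to the coordinate subspace indexed by $B(w)$ and to the coordinate point indexed by $w(1)$. So at $p_w$ the bundle $\mathcal S^\vee$ has Chern roots $u_{B(w)}$, and $\alpha$ restricts to $u_{w(1)}$. The localization formula [10] identifies the integral with (2.2).

The bundle $\mathcal S^\vee$ is a quotient of $\mathcal O_X^n$, so it is globally generated. Schur classes of a globally generated bundle are represented by nonnegative cycles [14, Example 12.1.7]. The class $\alpha$ is nef, so its powers have nonnegative degree on such cycles. ∎

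## 4. Singular matrix polynomials

In this section we work over $\mathbb C$ with the data of Theorem 1.4, and put $d=n-1$. On $\mathbb P^1$ let
$$G=\bigoplus_{i=1}^r\mathcal O(\delta_i),\qquad \deg G=d-1.$$
The matrices $B$ form the vector space $\mathcal B=\operatorname{Hom}(\mathcal O^n,G)$.

For every $x\in X$, restricting $B$ to $\mathcal S_x\subseteq\mathbb C^n$ gives a map $A_x:\mathcal S_x\otimes\mathcal O\to G$. For $x\in T$ this is the matrix $A_x(p)$ of the introduction. For fixed $x$, the linear map $B\mapsto A_x$ is surjective onto
$$\mathcal H=\operatorname{Hom}(\mathcal O^r,G),\qquad\dim\mathcal H=r(d-1+r).$$

### 4.1. General position

We first record a vanishing statement. Let $F\subseteq G$ be any subsheaf, with quotient $Q$. Every line bundle summand of $Q$ has degree at least $\min_i\delta_i\ge\max_i\delta_i-1$. Hence $\operatorname{Ext}^1(G,Q)=0$. On a curve this group surjects onto $\operatorname{Ext}^1(F,Q)$, so
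$$\operatorname{Ext}^1(F,Q)=0.\tag{4.1}$$

**Lemma 4.1.** *For general $B$, there are finitely many $x\in X$ with $\det A_x\equiv0$. They all lie in $T$, and at each of them the cokernel of $A_x$ is a line bundle.*

*Proof.* Consider maps $A\in\mathcal H$ whose image $F$ has rank $r-j$ and degree $\kappa$, where $j\ge1$. Such a map is given by the subsheaf $F\subseteq G$ together with a surjection $\mathcal O^r\to F$.

The Quot scheme has tangent space $\operatorname{Hom}(F,Q)$ at $F$. By (4.1) and Riemann–Roch, this space has dimension
$$(r-j)(d-1-\kappa)-j\kappa+j(r-j)=(r-j)(d-1+j)-r\kappa.\tag{4.2}$$
Since $F$ is globally generated, the surjections depend on $r\,h^0(F)=r(\kappa+r-j)$ parameters. Subtracting both counts from $\dim\mathcal H$, we find that these maps have codimension at least $j(d-1+j)$. This equals $d$ for $j=1$ and exceeds $d$ for $j\ge2$.

Now let $j=1$, and suppose that $Q$ has torsion of length $\tau\ge1$. The saturation of $F$ has degree $\kappa+\tau$. By (4.2) it depends on at most $(r-1)d-r(\kappa+\tau)$ parameters. Its subsheaves of colength $\tau$ depend on $(r-1)\tau$ parameters. The total is $\tau$ less than (4.2), so these maps have codimension at least $d+\tau$.

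Only finitely many values of $j,\kappa,\tau$ occur. The map $B\mapsto A_x$ is surjective for every $x$, while $\dim X=d$ and $\dim(X\setminus T)=d-1$. Counting dimensions in $\mathcal B\times X$ proves the lemma. ∎

For a singular point $x$ of sector $\kappa$, Lemma 4.1 gives exact sequences of vector bundles
$$0\to\mathcal O(-\kappa)\xrightarrow{\ \varphi\ }\mathcal S_x\otimes\mathcal O\to F\to0,\qquad 0\to F\to G\xrightarrow{\ \pi\ }Q\to0,\tag{4.3}$$
with $Q\cong\mathcal O(d-1-\kappa)$. For $k\ge\kappa$, the groups $H^1(\mathcal O(k-\kappa))$ and $H^1(F(k))$ vanish. We obtain an exact sequence
$$0\to H^0(\mathcal O(k-\kappa))\xrightarrow{\varphi}\mathcal S_x\otimes H^0(\mathcal O(k))\xrightarrow{A_x}H^0(G(k))\xrightarrow{\pi}H^0(Q(k))\to0,\tag{4.4}$$
in which $h^0(Q(k))=d+k-\kappa$.

For $k\ge0$, let $Y_k$ be the bundle of lines in $\mathcal S\otimes H^0(\mathcal O(k))$ over $X$. The rule $(x,\psi)\mapsto A_x\psi$ defines a section $\sigma_k$ of $\mathcal O_{Y_k}(1)\otimes H^0(G(k))$. The rank of this bundle and the dimension of $Y_k$ both equal $d-1+r(k+1)$.

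Trivialize $\mathcal S$ near a singular point $x$. For a tangent vector $\dot x$, let $\dot A$ be the corresponding derivative of $A_x$. Define
$$\theta_x:T_xX\to H^0(Q(\kappa)),\qquad\theta_x(\dot x)=\pi\dot A\varphi.$$

**Lemma 4.2.** *For general $B$, the map $\theta_x$ is an isomorphism at every singular point $x$.*

*Proof.* Regard $\sigma_\kappa$ as a section over $\mathcal B\times Y_\kappa$. Let $\mathcal I$ be the open part of its zero locus on which $\varphi$ vanishes nowhere and $A_x$ has rank $r-1$ at every point of $\mathbb P^1$. The sequences (4.3) and (4.4) are exact at every point of $\mathcal I$.

We claim that the derivative of the section is surjective along $\mathcal I$. By (4.4), varying $\varphi$ produces the kernel of $\pi$. It remains to see that $\dot A\mapsto\pi\dot A\varphi$ maps $\mathcal H$ onto $H^0(Q(\kappa))$. This map is the composite
$$\operatorname{Hom}(\mathcal O^r,G)\to\operatorname{Hom}(\mathcal O^r,Q)\to\operatorname{Hom}(\mathcal O(-\kappa),Q).$$
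The first arrow is onto because $H^1(F)=0$. The second is onto by (4.1). This proves the claim.

Thus $\mathcal I$ is smooth of dimension $\dim\mathcal B$, or empty. By generic smoothness, for general $B$ the section $\sigma_\kappa$ on $Y_\kappa$ has surjective derivative at each point of $\mathcal I$ lying over $B$. By (4.4), this means that $\theta_x$ is surjective. Its source and target both have dimension $d$. ∎

### 4.2. Counting by sector

Fix a general $B$, and let $N_\kappa$ be the number of singular points of sector $\kappa$.

**Proposition 4.3.** *For every $k\ge0$,*
$$\operatorname{ehr}^\circ_M(k+1)=\sum_{j=0}^k\binom{d+j}{j}N_{k-j}.$$

*Proof.* Put $\xi=c_1(\mathcal O_{Y_k}(1))$. The top Chern class of $\mathcal O_{Y_k}(1)\otimes H^0(G(k))$ is $\xi^{\dim Y_k}$. We compute its degree in two ways.

Pushing forward to $X$ gives the Segre class of $\mathcal S^{\oplus(k+1)}$. By (2.4) and Propositions 3.1 and 2.2,
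$$\int_{Y_k}\xi^{\dim Y_k}=\int_X c(\mathcal S)^{-(k+1)}=\sum_{|\lambda|=d}d_\lambda(M)s_\lambda(1^{k+1})=\operatorname{ehr}^\circ_M(k+1).$$

On the other hand, by (4.4) the zero set of $\sigma_k$ has one component for each singular point $x$ of sector $\kappa\le k$. With $j=k-\kappa$, this component is
$$Z=\{(x,[g\varphi]):0\ne g\in H^0(\mathcal O(j))\}\cong\mathbb P^j.$$

Consider the derivative of $\sigma_k$ on the normal space to $Z$ at $(x,[g\varphi])$. By (4.4), it maps the normal directions inside the fibre of $Y_k\to X$ isomorphically onto $\ker\pi$. On the quotient $T_xX$ it induces
$$\dot x\mapsto g\,\theta_x(\dot x)\in H^0(Q(k)).$$
This map is injective, by Lemma 4.2 and because $Q$ is a line bundle. So the zero scheme is smooth along $Z$, and its excess bundle is the cokernel of an injection of vector bundles
$$T_xX\otimes\mathcal O_Z\to\mathcal O_Z(1)\otimes H^0(Q(k)).$$

This cokernel has rank $j$ and total Chern class $(1+\xi)^{d+j}$. By the excess intersection formula [14, §§6.3, 14.1], the contribution of $Z$ is the degree of its top Chern class, which is $\binom{d+j}{j}$. Summing over the components completes the proof. ∎

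## 5. Proof of the main theorems

*Proof of Theorem 1.2.* The expansion is Proposition 2.2, and the nonnegativity is Proposition 3.1. ∎

*Proof of Theorem 1.3.* The dual of a realizable matroid is realizable. The map $y\mapsto\mathbf 1-y$ shows that it has the same Ehrhart polynomial. We may therefore assume $\rho=r$.

Each $s_\lambda(1^t)$ has degree $|\lambda|$ and positive leading coefficient. Since all $d_\lambda(M)$ are nonnegative, there is a partition $\mu$ with $|\mu|=D$ and $d_\mu(M)>0$.

(i) Let $\lambda$ have at most $r$ rows. Every cell $(i,j)$ satisfies $j-i\ge1-r$, with equality only for the cell $(r,1)$. By (1.1), $s_\lambda(1^{t+r-1})$ is a positive multiple of a product of $|\lambda|$ factors $t+c$ with $c\ge0$, and at most one $c$ is zero. So its coefficients are nonnegative, and they are positive in degrees $1,\dots,|\lambda|$.

The term of $\mu$ now gives positivity in degrees $1,\dots,D$. The constant term is $\operatorname{ehr}_M(r-1)\ge1$.

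(ii) Let $k$ satisfy the stated lower bound. It suffices to show that $[t^k]s_\lambda(1^t)>0$ for every $\lambda$ with at most $r$ rows and $k\le|\lambda|\le n-1$. Indeed, smaller partitions contribute zero, and $\mu$ is among the remaining ones.

Split (1.1) according to the sign of $j-i$. Up to a positive constant,
$$s_\lambda(1^t)=\prod_{l=1}^m(t-a_l)\cdot R(t),\qquad R(t)=t^z\prod_l(t+c_l)=\sum_qR_qt^q,$$
with all $a_l$ and $c_l$ positive. The cells below the diagonal lie among the pairs $1\le j<i\le r$, and the cells in any one row have distinct contents. Hence
$$m\le\binom r2,\qquad z\le r,\qquad\sum_la_l\le\binom{r+1}3,\qquad\sum_l\frac1{c_l}\le rH_n.$$

For nonnegative arguments, the elementary symmetric polynomials satisfy $(i+1)e_{i+1}\le e_1e_i$. For $q\ge z$, the coefficient $R_q$ equals $e_{q-z}(1/c)\prod_lc_l$. Therefore
$$R_{q+1}\le\frac{rH_n}{q-z+1}R_q\quad(q\ge z),\qquad e_{i+1}(a)\le\binom{r+1}3e_i(a).$$

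The coefficient of $t^k$ in the product is
$$\sum_{i=0}^m(-1)^ie_i(a)R_{k-m+i}.$$
Its first term is positive, because $z\le k-m\le\deg R$. The hypothesis on $k$ gives $k-m-z\ge r\binom{r+1}3H_n$. So each term is smaller in absolute value than the one before it, until the terms vanish. The alternating sum is therefore positive. ∎

*Proof of Theorem 1.4.* Multiply the identity of Proposition 4.3 by $z^k$ and sum over $k$. Since $\sum_j\binom{d+j}{j}z^j=(1-z)^{-n}$, we get
$$\sum_{t\ge1}\operatorname{ehr}^\circ_M(t)z^{t-1}=\frac{\sum_\kappa N_\kappa z^\kappa}{(1-z)^n}.$$
Hence $N_k=h^\circ_k$.

For the second assertion, let $|\lambda|=n-1$. By [23, Proposition 7.19.12],
$$\sum_{t\ge1}s_\lambda(1^t)z^{t-1}=\frac{\sum_{U}z^{\operatorname{des}U}}{(1-z)^n},$$
where $U$ runs over the standard Young tableaux of shape $\lambda$. Now apply Proposition 2.2. ∎

**Example 5.1** (Example 2.3, continued). For $U_{2,4}$ we have $\operatorname{ehr}^\circ_M(t)=2s_{21}(1^t)$. Both standard tableaux of shape $(2,1)$ have one descent. So a general $B$ has four singular points, all in sector one.

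More generally, consider $U_{r,n}$. The lattice points of $tP^\circ(U_{r,n})$ correspond to vectors in $\{0,\dots,t-1\}^{n-1}$ whose sum lies in $[(r-1)t,\,rt)$. Taking partial sums modulo $t$ turns them into words with exactly $r-1$ strict descents. The number of words that standardize to a given $w\in S_{n-1}$ is $\binom{t+n-2-\operatorname{des}w^{-1}}{n-1}$. Therefore
$$N_k=\#\{w\in S_{n-1}:\operatorname{des}w=r-1,\ \operatorname{des}w^{-1}=k\}.$$
These are the two-sided Eulerian numbers [6]. For their connection with carries and Foulkes characters, see [8].

**Remark 5.2.** The proof of Theorem 1.3 uses realizability only through the inequalities $d_\lambda\ge0$. Its conclusions hold, with $r$ in place of $\rho$, for any matroid satisfying them. We do not know whether the shift in (i) can be replaced by an absolute constant. By [17], it cannot be replaced by zero.

## References

1. A. Barvinok, *Integer Points in Polyhedra*, European Mathematical Society, 2008.
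2. A. Berget, C. Eur, H. Spink and D. Tseng, Tautological classes of matroids, *Invent. Math.* 233 (2023).
3. A. Berget and A. Fink, Equivariant K-theory classes of matrix orbit closures, *Int. Math. Res. Not.* (2022).
4. M. Brion, Points entiers dans les polyèdres convexes, *Ann. Sci. École Norm. Sup.* 21 (1988).
5. F. Cachazo, S. He and E. Y. Yuan, Scattering in three dimensions from rational maps, *J. High Energy Phys.* (2013).
6. L. Carlitz, D. P. Roselle and R. A. Scoville, Permutations and sequences with repetitions by number of increases, *J. Combin. Theory* 1 (1966).
7. J. A. De Loera, D. C. Haws and M. Köppe, Ehrhart polynomials of matroid polytopes and polymatroids, *Discrete Comput. Geom.* 42 (2009).
8. P. Diaconis and J. Fulman, Foulkes characters, Eulerian idempotents, and an amazing matrix, *J. Algebraic Combin.* 36 (2012).
9. A. Dmytryshyn and F. M. Dopico, Generic complete eigenstructures for sets of matrix polynomials with bounded rank and degree, *Linear Algebra Appl.* 535 (2017).
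10. D. Edidin and W. Graham, Localization in equivariant intersection theory and the Bott residue formula, *Amer. J. Math.* 120 (1998).
11. L. Ferroni, Matroids are not Ehrhart positive, *Adv. Math.* 402 (2022).
12. L. Ferroni, K. Jochemko and B. Schröter, Ehrhart polynomials of rank two matroids, *Adv. in Appl. Math.* 141 (2022).
13. L. Ferroni, A. H. Morales and G. Panova, Ehrhart positivity for lattice path matroids, arXiv:2605.22673.
14. W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
15. A. A. Klyachko, Orbits of a maximal torus on a flag space, *Funct. Anal. Appl.* 19 (1985).
16. M. Larson, S. Li, S. Payne and N. Proudfoot, K-rings of wonderful varieties and matroids, *Adv. Math.* 441 (2024).
17. Y. Li and S. Shao, Series-parallel extensions and Ehrhart positivity, arXiv:2610.03122.
18. Y. Li and S. Shao, Polypositroids are Ehrhart positive, arXiv:2611.36392.
19. F. Liu and Z. Zhang, Ehrhart positivity for paving positroids, arXiv:2610.21501.
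20. F. Liu and Z. Zhang, Taylor positivity of Ehrhart polynomials, arXiv:2609.03327.
21. A. Postnikov, Permutohedra, associahedra, and beyond, *Int. Math. Res. Not.* (2009).
22. M. Spradlin and A. Volovich, From twistor string theory to recursion relations, *Phys. Rev. D* 80 (2009).
23. R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.
24. W. C. Waterhouse, The codimension of singular matrix pairs, *Linear Algebra Appl.* 57 (1984).
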